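\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\en}{\mathsf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\title[A short proof of sheeting for Allen--Cahn]{A short proof of the sheeting property for stable solutions to the Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sheeting theorem of Liu, Luo, Wang, Wei, Wei and Wu. In ambient dimensions at most ten, stable solutions of the Allen--Cahn equation that concentrate on a hyperplane with multiplicity $Q$ vanish on exactly $Q$ disjoint graphs, with uniform $C^{2,\theta}$ bounds. The two wells of the potential may have different second derivatives. We obtain the interaction of the layers from the discrepancy and the stress-energy tensor. This removes the Lyapunov--Schmidt reduction, the induction on multiplicity, and the use of the second-order estimates of Wang--Wei.
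\end{abstract}
\maketitle

\section{Introduction and main results}

The purpose of this paper is to simplify the regularity theory of stable transition layers near a hyperplane of higher multiplicity. We prove the graphical decomposition and the second-order estimate by one method.

Let $W\ge0$ be a smooth function on $\R$ whose only critical points are $-1,0,1$, with
\[
W(\pm1)=0,\qquad W>0\ \text{in }(-1,1),\qquad W''(\pm1)>0,\qquad W''(0)<0.
\]
Let $g$ be the increasing solution of $g''=W'(g)$ with $g(0)=0$ and $g(\pm\infty)=\pm1$, and put $\sigma_0=\int_{-1}^1\sqrt{2W}$. Points of $\R^{n+1}$ are written $X=(x,z)$, and $D_x$ is the horizontal gradient. A solution of
\begin{equation}\label{ac}
\varepsilon^2\Delta u=W'(u),\qquad |u|\le1,
\end{equation}
is stable if $\int(\varepsilon^2|D\varphi|^2+W''(u)\varphi^2)\ge0$ for all compactly supported $\varphi$.

For stable minimal hypersurfaces, sheeting near a multiple plane is due to Schoen--Simon \cite{SS} and Wickramasekera \cite{Wic}. Hutchinson--Tonegawa \cite{HT} and Tonegawa--Wickramasekera \cite{TW} showed that this theory applies to limits of stable solutions as $\varepsilon\to0$. It does not describe the individual layers, which may merge in the limit. Wang \cite{Wang} proved an Allard-type theorem for a single layer. Wang--Wei \cite{WW} proved second-order estimates for layers already known to be graphs, when $W''(-1)=W''(1)$; see also Chodosh--Mantoulidis \cite{CM}. Florit-Simon--Serra \cite{FSS} classified stable solutions with bounded energy density in $\R^4$. The following theorem was then established by Liu--Luo--Wang--Wei--Wei--Wu \cite[Theorem~1.1]{L}.

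\begin{theorem}\label{sheet}
Let $1\le n\le9$, and let $u_j$ be stable solutions of \eqref{ac} in $B_1^{n+1}$ with $\varepsilon_j\downarrow0$. Suppose that
\[
\varepsilon_j|Du_j|^2\,dX\rightharpoonup Q\sigma_0\mathcal H^n\lfloor\{z=0\}\quad\text{locally in }B_1^{n+1},\qquad Q\in\mathbb N.
\]
If $B_r^n\times(-h,h)\Subset B_1^{n+1}$ and $j$ is large, then the zero set of $u_j$ in this product is the union of the graphs of smooth functions $f_{1,j}<\dots<f_{Q,j}$ on $B_r^n$. For every $\theta\in(0,1)$ the norms $\|f_{i,j}\|_{C^{2,\theta}(B_r^n)}$ are bounded, and in fact tend to zero.
\end{theorem}

Our argument also yields the classification in \cite[Theorem~1.2]{L}.

\begin{theorem}\label{global}
Let $N\le7$, and let $u:\R^N\to(-1,1)$ be a stable solution of $\Delta u=W'(u)$ whose energy in $B_R$ is $O(R^{N-1})$. Then $u=g(\nn\cdot X-t_0)$ for a unit vector $\nn$ and some $t_0\in\R$.
\end{theorem}

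For the quartic potential, the preprint \cite{OAI} proves Theorem~\ref{global} without the energy hypothesis. For general $W$, that hypothesis is verified in \cite{GJ}. To our knowledge, \cite{L} contains the only earlier proof of Theorem~\ref{sheet} in this generality. That proof establishes strong compactness of the normalized tilt-excess, iterates excess decay by induction on $Q$, and projects the equation and the stability inequality onto derivatives of heteroclinics. It also invokes \cite{Wang} and \cite{WW}, and the proof in \cite{WW} has to be modified when $W''(-1)\ne W''(1)$. We need none of these steps.

Our main observation concerns the discrepancy $\xi=W(u)-\frac12|Du|^2$, written here for $\varepsilon=1$. For a suitable function $K$, stability bounds the density $\sqrt{2W(u)}\,K'(u)\,\xi$ with a sharp constant. The same density appears when the stress-energy tensor is tested with a function that equals a constant $\pm K(u)$ on each layer. There it is the Laplacian of a weighted sum of the gaps between layers. Consequently this sum, suitably normalized, grows on average at most like $\frac{n-2}4\log R$. Smallness of $\xi$ forces it to grow at least like $2\log R$, so interacting layers require $n\ge10$.

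We use this comparison twice. Together with a maximum principle for $\xi$, it gives the second-order estimate wherever $\xi$ is small. It then classifies entire solutions with planar blowdown, which shows that $\xi$ is small everywhere. For the second use it suffices to know that the layers have height $O(R^\beta)$ for every $\beta>0$. This follows from a three-radii inequality that needs only weak harmonic approximation.

Several ingredients come from earlier work. The maximum principle for $\xi$ is due to Modica \cite{Mod}, the use of $g^{-1}(u)$ as a distance appears in Caffarelli--C\'ordoba \cite{CC}, and our flux identities are weighted forms of the Hamiltonian identities of Gui \cite{Gui}. The spherical means are those of Dancer--Farina \cite{DF}, applied to a weighted gap as in \cite[Section~4]{L}. The counting of exceptional points and the use of ordered harmonic heights follow \cite{FSS,L}. We indicate further debts where they occur, and we reprove everything taken from \cite{L}.

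The only deep results that we quote concern the limiting varifolds, and are stated in Theorem~\ref{varifold}. They include the regularity theorem of \cite{TW}, which \cite{L} uses for Theorem~\ref{global} but not for Theorem~\ref{sheet}. We do not treat the finite-index results of \cite{L}.

Section~\ref{prelim} collects the identities and stability inequalities. Section~\ref{second} contains the second-order estimate, Section~\ref{rigid} treats entire solutions, and Section~\ref{final} proves the two theorems.

\section{The discrepancy and flat sequences}\label{prelim}

This section prepares the tools common to both halves of the proof. Until Section~\ref{final}, we take $4\le n\le9$ and $\varepsilon=1$. We assume $|u|<1$, since a solution that touches a well is constant. We pass to subsequences without comment and often omit the index $j$.

\subsection{Pointwise identities and energy bounds}
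Put $S=\sqrt{2W}$ and $\kappa_\pm=\sqrt{W''(\pm1)}$. The function $S$ is smooth on $[-1,1]$ and comparable to $1-t^2$, with $S'(\pm1)=\mp\kappa_\pm$. Moreover, $g'=S(g)$ and $1-|g(t)|=(A_\pm+o(1))e^{-\kappa_\pm|t|}$ as $t\to\pm\infty$, where $A_\pm>0$. For a solution $u$ we abbreviate $S(u)$ to $S$ and set
\[
\psi=g^{-1}(u),\qquad \xi=\tfrac12S^2(1-|D\psi|^2),\qquad \en=\tfrac12|Du|^2+W(u),\qquad T=\en I-Du\otimes Du.
\]
Then $\Div T=0$ and $T\,Du=\xi\,Du$. In particular, if $k$ has compact support in $z$,
\begin{equation}\label{flux}
\Div_x\int(-k\,u_zD_xu)\,dz=\int T(e_z,Dk)\,dz.
\end{equation}

Fix $b<1$ such that $W''(t)>0$ for $b\le|t|\le1$, and let $Z=\{|u|\le b\}$. Apply Harnack's inequality, interior estimates and exponential barriers to $1\pm u$. At distance at least one from the boundary of the domain $\mathcal O$, they give
\begin{equation}\label{decay}
|D^ku|\le C_kS,\quad |D^k\psi|\le C_k\quad(k\ge1),\qquad S\le Ce^{-c\operatorname{dist}(X,Z\cup\partial\mathcal O)}.
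\end{equation}
Each unit ball centered on $Z$ carries energy at least $c$. Hence, in the interior of a ball of radius $R$, the energy is $O(R^n)$ exactly when $Z$ can be covered by $O(R^n)$ unit balls.

We write $\A^2=|D^2u|^2-|D|Du||^2$ and $\A_x^2=|DD_xu|^2-|D|D_xu||^2$. Where $Du\ne0$, let $\nu=Du/|Du|$ and $H=\Div\nu$, and let $e_1,\dots,e_n$ be an orthonormal basis of $\nu^\perp$. Then
\[
\A^2=\sum_i|Du_i|^2=|Du|^2|D\nu|^2,\qquad \xi_\nu=|Du|\sum_iu_{ii}=|Du|^2H,\qquad \xi_i=-|Du|u_{i\nu}.
\]
Thus $\A\le S|D^2\psi|$ and $|D\xi|\le C|Du|\A$. Expanding $\Delta\xi=(\Delta u)^2-|D^2u|^2$ in this basis, we find
\begin{equation}\label{xieq}
\Lo\xi=-\A^2-\frac{|D\xi|^2}{|Du|^2},\qquad\text{where }\Lo=\Delta-\frac{2W'(u)}{|Du|^2}Du\cdot D.
\end{equation}
In particular, an entire solution with $\xi\equiv0$ is a planar heteroclinic. Where $D_xu\ne0$, we may choose $e_2,\dots,e_n$ horizontal, and then $\A_x^2=\sum_{i\ge2}|Du_i|^2$. The formulas for $D\xi$ control the remaining entries $u_{11}$ and $u_{1\nu}$, so
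\begin{equation}\label{kato}
|Du|^2\A^2\le C(\A_x^2+|D\xi|^2)\quad\text{almost everywhere}.
\end{equation}

Our barriers are built from $w=1-u^2$. Where $|Du|\ge S/2$, the drift of $\Lo$ is bounded and
\begin{equation}\label{barrier}
\Lo w=-2|Du|^2+2uW'(u)\le-cw.
\end{equation}
This gives a local form of Modica's inequality; compare \cite[Lemma~2.4]{L}.

\begin{lemma}\label{modica}
If $u$ is a solution in $B_R$ and $R\ge2$, then $\xi(0)\ge-Ce^{-cR}$.
\end{lemma}
\begin{proof}
Let $\Phi=\xi+C_0w\exp\bigl(\delta(\sqrt{1+|X|^2}-R)\bigr)$. For large $C_0$, \eqref{decay} gives $\Phi\ge0$ on $\partial B_{R-1}$. At a negative interior minimum we would have $|Du|>S$. Then $\Lo\Phi<0$ by \eqref{xieq} and \eqref{barrier}, provided $\delta$ is small, which is impossible.
\end{proof}

\subsection{Stability and the choice of weights}
Stable solutions satisfy the inequalities of Sternberg--Zumbrun \cite{SZ} and Tonegawa \cite[Propositions~1 and~4]{Ton}:
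\begin{equation}\label{sz}
\int\A^2\eta^2\le\int|Du|^2|D\eta|^2,\qquad \int\A_x^2\eta^2\le\int|D_xu|^2|D\eta|^2\qquad(\eta\in C_c^1).
\end{equation}
We call a smooth nondecreasing function $K$ on $[-1,1]$ \emph{admissible} if
\[
K(\pm1)=\pm2\kappa_\pm,\qquad \int_{-1}^1KS\,dt=0.
\]
The integral is negative when $K'$ concentrates near $1$ and positive when it concentrates near $-1$. By taking convex combinations, we obtain an admissible function with $K'>0$ on $[-1,1]$, and another with $\spt K'\subset(-1,1)$. Unless we say otherwise, $K$ denotes the latter, and we increase $b$ so that $\spt K'\subset[-b,b]$.

The next lemma uses the test function $S\eta$ of Villegas, with a correction of the type introduced in \cite[Section~2.2]{L}. What matters here is that the first coefficient on the right is exactly one.

\begin{lemma}\label{sharp}
If $u$ is stable, $K$ is any admissible function, and $\eta\in C_c^2$ is supported at distance at least one from the boundary, then
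\[
\int SK'(u)\xi\eta^2\le\int S^2|D\eta|^2+C\int\bigl(S\A^2+|\xi|\A+\xi^2\bigr)\eta^2+C\int S|\xi|\bigl(|D\eta^2|+|\Delta\eta^2|\bigr).
\]
\end{lemma}
\begin{proof}
Since $(\Delta-W''(u))S(u)=-2S''\xi$, stability gives $-2\int SS''\xi\eta^2\le\int S^2|D\eta|^2$. Define $h(t)=S(t)^{-2}\int_{-1}^tS(K+2S')$. By admissibility, the integral vanishes to third order at both endpoints. Hence $h/S$ and $y=(K+2S')/S=h'+2S'h/S$ are smooth on $[-1,1]$. From \eqref{xieq} and $S^2-|Du|^2=2\xi$ we obtain, almost everywhere,
\[
h(u)\Bigl(\Delta\xi-2\frac{S'}SDu\cdot D\xi\Bigr)=O(S\A^2+|\xi|\A).
\]
Multiply by $\eta^2$, integrate, and move all derivatives off $\xi$. The terms containing derivatives of $\eta^2$ have the stated bound. The coefficient of $\xi\eta^2$ is
\[
\Div(y(u)Du)=S(K'+2S'')-2y'(u)\xi.
\]
Adding the stability inequality proves the lemma.
\end{proof}

The weights for $q\ge2$ consecutive layers are determined as follows. Let $\kappa_i\in\{\kappa_-,\kappa_+\}$ belong to the well between layers $i$ and $i+1$, and define
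\[
k_{i+1}-k_i=4\kappa_i,\qquad \sum_{i=1}^qk_i=0,\qquad \gamma_i=\sum_{l>i}k_l.
\]
For $1\le i<q$ we have $q\gamma_i=\sum_{m\le i<l}(k_l-k_m)\ge4\kappa_i\,i(q-i)$, so $\gamma_i\ge2\kappa_i$. Therefore, for any numbers $f_i$,
\begin{equation}\label{weights}
\sum_{i=1}^qk_if_i=\sum_{i=1}^{q-1}\gamma_i(f_{i+1}-f_i),\qquad \sum_{i=1}^{q-1}\frac{\gamma_i}{\kappa_i}\ge q.
\end{equation}

We also fix two radial functions on $\R^n$. Let $\Gamma=|x|^{2-n}/((n-2)|\mathbb S^{n-1}|)$, and let $\varrho_R=R^{-n}\varrho(\cdot/R)$ for a smooth radial probability density $\varrho$ supported in $B_1^n$. Put $\varphi_R=\Gamma-\Gamma*\varrho_R$. Let $\zeta_R$ be smooth, independent of $R$ in $B_1^n$, equal to $\Gamma^{1/2}$ for $1\le|x|\le R$, and cut off between $R$ and $2R$. Then $|D^k\varphi_R|\le C_k|x|^{2-n-k}$ and
\begin{equation}\label{radial}
\Delta\varphi_R=\varrho_R-\delta_0,\qquad 0\le\varphi_R\le\zeta_R^2\ \text{ for }|x|\ge1,\qquad \int|D\zeta_R|^2\,dx=\frac{n-2}4\log R+O(1).
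\end{equation}

\subsection{Flatness at smaller scales}
We use the following known results about limits of solutions.

\begin{theorem}\label{varifold}
\textup{(a)} \textup{(\cite[Theorem~1]{HT})} Let $r_j\to\infty$. Suppose that $u_j(r_j\,\cdot)$ solve \eqref{ac} with $\varepsilon=1/r_j$ in a fixed open set, with locally bounded energy. Then the associated varifolds subconverge to a stationary integral varifold $V$. The rescalings of $\en\,dX$, $|Du|^2dX$ and $S^2dX$ converge to $\sigma_0\|V\|$, and $Z_j/r_j\to\spt\|V\|$ locally in Hausdorff distance. We call $V$ a \emph{stable limit} if the $u_j$ are stable.

\textup{(b)} \textup{(\cite[Theorem~2.1]{TW} and the sheeting theorem of \cite{SS,Wic})} The support of a stable limit is a smooth stable minimal hypersurface outside a closed set of dimension at most $n-7$, which is empty if $n\le6$. If stable limits $V_k$ on $\R^{n+1}$ converge to a positive multiple of a hyperplane, then $\spt\|V_k\|\cap B_1$ is smooth and embedded for large $k$, and its second fundamental form tends to zero uniformly.
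\end{theorem}

We recall also that a stationary integral varifold with horizontal tangent planes is locally a finite sum of horizontal hyperplanes. Define
\[
E(t)=\min_{|\nn|=1}t^{-n}\int_{B_t}\bigl(|Du|^2-(\nn\cdot Du)^2\bigr),
\]
and let $E_V(t)$ be the corresponding quantity for a varifold. A sequence of stable solutions is \emph{flat in $B_{2R_j}$} if
\[
R_j\to\infty,\qquad \int_{B_{2R_j}}\en=O(R_j^n),\qquad \int_{B_{2R_j}}|D_xu_j|^2=o(R_j^n).
\]

\begin{lemma}\label{flat}
Let $u_j$ be flat in $B_{2R_j}$ and let $X_j\in B_{3R_j/2}$. If $s_j\to\infty$ and $s_j\le R_j/8$, then $u_j(X_j+\cdot)$ is flat in $B_{2s_j}$ after suitable rotations. Every entire limit of $u_j(X_j+\cdot)$ satisfies $\int_{B_t}\en\le Ct^n$, and $E(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Move $X_j$ to the origin. Lemma~\ref{modica} and the monotonicity formula $\frac d{dt}(t^{-n}\int_{B_t}\en)\ge t^{-n-1}\int_{B_t}\xi$ give $\int_{B_t}\en\le Ct^n$ for $t\le R_j/4$.

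We claim that there is $\delta_0>0$ with the following property: a stable limit on $\R^{n+1}$ with this mass bound, and with $E_V(t)\le\delta_0$ for all $t>1$, is supported on parallel hyperplanes. Otherwise take counterexamples $V_k$ with $\delta_0=1/k$. For each $k$ and all sufficiently large $t$, the support of $V_k/t$ in $B_1$ has a singular point or a point of curvature greater than one. Choose such a $t_k$ with $V_k/t_k$ within $1/k$ of a tangent cone at infinity. The limit of $V_k/t_k$ is a nonzero cone with no tilt, hence a multiple hyperplane. This contradicts Theorem~\ref{varifold}(b).

Now suppose that $E_j(2s_j)\ge\delta$ for some $\delta\in(0,\delta_0)$. Let $t_j\le R_j/4$ be the largest radius with $E_j(t_j)\ge\delta$. Then $t_j\to\infty$, and $t_j/R_j\to0$ by flatness. The claim applies to the limit at scale $t_j$ and gives $E_j(t_j)\to0$, a contradiction. The statement about entire limits follows by a diagonal argument.
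\end{proof}

\section{Second-order estimates for small discrepancy}\label{second}

We show here that a small discrepancy in a flat sequence is almost quadratically small. We first explain why a bound of this kind controls the zero set, whose second fundamental form we denote by $\II$. Related pointwise bounds for entire solutions appear in \cite[Lemma~2.1]{GJ}.

\begin{lemma}\label{curv}
Let $1<\alpha<2$, and let $u_j$ be flat in $B_{2R_j}$ with $|\xi|\le CR_j^{-\alpha}$ there. For large $j$, uniformly on $\{u_j=0\}\cap B_{R_j}$,
\[
|Du|\ge c,\qquad |D_xu|=o(1),\qquad |\II|\le C/R_j,\qquad |H|+|DH|\le CR_j^{-\alpha}.
\]
\end{lemma}
\begin{proof}
Put $\Lambda=R^{-\alpha}$. On a ball of fixed small radius about a zero we have $|Du|\ge c$. We shrink this ball at each of the following steps. Integrating \eqref{xieq} against a cutoff gives $\int|D\nu|^2\le C\Lambda$. By Poincar\'e's inequality, the derivatives of $u$ orthogonal to some fixed direction are $O(\Lambda^{1/2})$ in $L^2$. They solve the linearized equation, so they are $O(\Lambda^{1/2})$ in $C^3$. Thus $D\nu=O(\Lambda^{1/2})$ in $C^2$. The right side of \eqref{xieq} is quadratic in $D\nu$, and Schauder estimates give $\|\xi\|_{C^2}\le C\Lambda$. Since $H=\xi_\nu/|Du|^2$, we obtain the bounds on $H$, as well as $|\II|\le C\Lambda^{1/2}$.

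Suppose that the maximum of $|\II|(3R/2-|X|)$ on the zero set tends to infinity. Let $t=1/|\II|$ at a maximum point, so $t\to\infty$ and $t=o(R)$. After dilation by $1/t$ about that point, the sheet through it is a graph over a fixed disk, with $|\II|\le2$. Its mean curvature is bounded in $C^{\alpha-1}$ by $Ct^\alpha\Lambda\le C$. It therefore converges in $C^2$ on a smaller disk to a graph with $|\II(0)|=1$. By Lemma~\ref{flat} and Theorem~\ref{varifold}(a), this graph lies in finitely many parallel hyperplanes, a contradiction.

Finally, $\{u=0\}/R$ has bounded curvature and converges into a locally finite union of horizontal hyperplanes. Its slopes consequently tend to zero.
\end{proof}

As in \cite{WW}, the obstruction to the required bound is a stable solution of the Toda system. We derive this system and its stability from \eqref{flux} and Lemma~\ref{sharp}.

\begin{proposition}\label{small}
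Let $u_j$ be flat in $B_{2R_j}$, with $\sup_{B_{2R_j}}|\xi|\to0$. Then $\sup_{B_{R_j}}|\xi|=O(R_j^{-\alpha})$ for every $\alpha\in(1,2)$.
\end{proposition}
\begin{proof}
Suppose that the maximum of $|\xi|(3R/2-|X|)^\alpha$ on $B_{3R/2}$ tends to infinity. Move a maximum point to the origin, and put $r=|\xi(0)|^{-1/2}$ and $s=r^{2/\alpha}$. Then $r\to\infty$, $s=o(R)$, and $s/r$ is a positive power of $r$. Using Lemma~\ref{modica} for the sign, we have
\[
\xi(0)=r^{-2},\qquad |\xi|\le2r^{-2}=2s^{-\alpha}\quad\text{in }B_{2s}.
\]
Apply Lemmas~\ref{flat} and~\ref{curv} at scale $s$. After a rotation, the zeros in $B_{s/4}$ lie on ordered graphs $\Sigma_i=\{z=f_i(x)\}$ over $B^n_{s/2}$, with
\begin{equation}\label{graphs}
|Df_i|=o(1),\qquad |D^2f_i|\le C/s,\qquad \Div P(Df_i)=O(r^{-2}),\qquad P(p)=\frac p{\sqrt{1+|p|^2}}.
\end{equation}
The graphs are a definite distance apart, so the energy bounds their number. Let $\tau_i$ be the sign of $u_z$ on $\Sigma_i$. Let $d_i$ be the signed distance to $\Sigma_i$, with the sign of $u$ nearby. We write $\kappa_i,A_i$ for the constants of the well between $\Sigma_i$ and $\Sigma_{i+1}$, and work in $B_{s/8}$.

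\emph{Step 1. Comparison of $\psi$ with the distance.}
In $\Omega=\{S\ge4/r\}$ we have $||D\psi|-1|\le4(rS)^{-2}\le1/4$. The gradient line of $\psi$ through a point of $\Omega$ reaches the zero set within $\Omega$. Let $\Omega_i$ consist of the points whose line ends on $\Sigma_i$. These sets are disjoint and relatively open in $\Omega$.

The exponential decay of $S(g(t))$ gives $\int_0^\psi(rS(g(t)))^{-2}dt=O((rS)^{-2})$. Hence the gradient line has length at most $|\psi|+C(rS)^{-2}$, while every path to the zero set has length at least $|\psi|-C(rS)^{-2}$. This proves the first of the estimates
\begin{equation}\label{dist}
\psi=d_i+O((rS)^{-2}),\qquad |D\psi-Dd_i|+|D^2\psi|\le C/s+C(rS)^{-2}\qquad\text{in }\Omega_i.
\end{equation}
For the second, we may assume $B_1(X)\subset\Omega_i$, since otherwise $rS(X)\le C$ and \eqref{decay} suffices. Let $\ell$ be the affine approximation of $d_i$ at $X$. As $\Delta\psi=S'(u)(1-|D\psi|^2)$ and $|D\ell|=1$,
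\[
\Delta(\psi-\ell)+S'(u)(D\psi+D\ell)\cdot D(\psi-\ell)=0.
\]
Since $|\psi-\ell|\le C/s+C(rS)^{-2}$ on $B_1(X)$, interior estimates give \eqref{dist}.

Following normal segments from $\Sigma_i$, we see from \eqref{dist} that the points of the $i$th gap with $|d_i|\le\kappa_i^{-1}\log r-C$ lie in $\Omega_i$. The same holds for $d_{i+1}$ and $\Omega_{i+1}$. Therefore
\begin{equation}\label{gap}
y_i(x):=f_{i+1}(rx)-f_i(rx)-2\kappa_i^{-1}\log r\ge-C.
\end{equation}

\emph{Step 2. The middle of a gap.}
Fix $M$. At the points of the $i$th gap where $S\le M/r$, we claim that
\begin{equation}\label{tails}
r(1-|u|)=A_ir\bigl(e^{-\kappa_i|d_i|}+e^{-\kappa_i|d_{i+1}|}\bigr)+o(1)\quad\text{in }C^1.
\end{equation}
A term is omitted when its sheet does not exist. Indeed, after translation to a sequence of such points, both sides converge locally to entire solutions of $\Delta v=\kappa_i^2v$. In $\Omega_i$, \eqref{dist} shows that the left side differs from the first term on the right by at most $C+o(1)$. Outside $\Omega_i$ that term is at most $C$. The same statements hold for $i+1$, and outside $\Omega$ the left side is at most $C$. Thus the difference of the limits is a bounded entire solution, and it vanishes. From \eqref{tails} we obtain, at the same points,
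\begin{equation}\label{pressure}
r^2\xi=\kappa_i^2A_i^2r^2e^{-\kappa_i(|d_i|+|d_{i+1}|)}\bigl(1-D|d_i|\cdot D|d_{i+1}|\bigr)+o(1).
\end{equation}

\emph{Step 3. Two of the layers interact.}
By \eqref{xieq} and \eqref{dist}, $\Lo\xi\ge-C(w^2s^{-2}+r^{-4}w^{-2})$ in $\Omega$. By \eqref{barrier}, $\Lo w^{-2}\ge cw^{-2}$ there. For a fixed large $C_1$, the function
\[
\Phi=r^2\xi+C_1(rw)^{-2}-w/8-4|X|^2/r^2
\]
therefore satisfies, in $\Omega\cap B_r$,
\[
\Lo\Phi\ge c\bigl((rw)^{-2}+w\bigr)-C/r\ge cr^{-2/3}-C/r>0.
\]
Choose $M\ge4$ so that $C_1(rw)^{-2}\le1/4$ where $S\ge M/r$. In that region $\Phi<0$ on $\partial B_r$, whereas $\Phi(0)\ge7/8$. The maximum principle yields $Y\in B_r$ with $S\le M/r$ and $r^2\xi\ge1/2$ at $Y$. If $S\le M/r$ at the origin, we simply take $Y=0$.

By \eqref{pressure}, $Y$ lies between two sheets with $|d_i|+|d_{i+1}|\le2\kappa_i^{-1}\log r+C$ at $Y$. Move the origin to the point of $\Sigma_i$ nearest to $Y$, and rotate by an angle $o(1)$ so that $Df_i(0)=0$. Then $y_i\le C$ at some point $x=o(1)$.

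By \eqref{graphs}, each $y_l$ solves a divergence-form equation with bounded right side, whose coefficients tend to the identity in $C^1_{\rm loc}$. By \eqref{gap} and Harnack's inequality, $y_l$ either converges in $C^1_{\rm loc}(\R^n)$ or tends to $+\infty$ locally uniformly. The first alternative holds for $l=i$. Take the maximal run of consecutive convergent gaps containing this one, and relabel its sheets as $\Sigma_1,\dots,\Sigma_q$, with $q\ge2$. We keep the notation $y_i$ for the limits.

From now on, $x/r$ ranges over an arbitrary fixed ball. There these $q$ sheets have slopes $O(r/s+1/r)$. Hence $|d_i|=|z-f_i|+o(1)$ within distance $O(\log r)$ of $\Sigma_i$.

\emph{Step 4. The Toda system and its stability.}
Put $z_i=(f_i+f_{i+1})/2$ for $1\le i<q$, and
\[
z_0=f_1-\kappa_0^{-1}\log r-L_j,\qquad z_q=f_q+\kappa_q^{-1}\log r+L_j.
\]
If $L_j\to\infty$ slowly enough, maximality of the run and \eqref{tails} give $rS\to0$ in the strips $|z-z_0|\le1$ and $|z-z_q|\le1$. In each strip $|z-z_i|\le1$, with $x/r$ as variable, \eqref{tails} and \eqref{pressure} give
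\begin{equation}\label{strip}
rD_xu\to0,\qquad r^2\xi\to a_i,\qquad\text{where } a_i=2\kappa_i^2A_i^2e^{-\kappa_iy_i}\ \ (1\le i<q),\quad a_0=a_q=0.
\end{equation}
Let $\phi$ be a smooth step from $0$ to $1$ on $[-1,1]$, and put $\eta_i=\phi(z-z_{i-1})-\phi(z-z_i)$. We have $S\le C/r$ on the strips and on $\spt\eta_i\setminus\Omega_i$. Thus \eqref{dist} implies, on all of $\spt\eta_i$,
\begin{equation}\label{errors}
\begin{gathered}
-u_zD_xu=\tau_iSu_zP(Df_i)+O\bigl((1+|\psi|)S^2/s+r^{-2}\bigr),\\
S\A^2+|\xi|\A+\xi^2\le C(s^{-2}+r^{-3}).
\end{gathered}
\end{equation}
The vertical sections of $\spt\eta_i$ have length $O(\log r)$. For smooth $F$ and $k=\eta_iF(u)$, it follows that
\[
\int(-k\,u_zD_xu)\,dz=\Bigl(\int_{-1}^1FS\,dt\Bigr)P(Df_i)+o(1/r).
\]
Moreover, $T(e_z,Dk)=\eta_iF'(u)u_z\xi+F(u)T(e_z,D\eta_i)$, and \eqref{strip} determines the limit of the last term.

We now multiply \eqref{flux} by $r^2$ and pass to the limit in distributions, in the variable $x/r$. The choice $F=1$ gives $\sigma_0r^2\Div P(Df_i)\rightharpoonup a_{i-1}-a_i$. Subtracting consecutive equations, we obtain
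\begin{equation}\label{toda}
\sigma_0\Delta y_i=2a_i-a_{i-1}-a_{i+1}\quad\text{in }\R^n.
\end{equation}
For $F=\tau_iK$, the leading flux vanishes by admissibility. Here $F(u)=2\kappa_i$ on the upper strip and $F(u)=-2\kappa_{i-1}$ on the lower strip. Also $\tau_iu_z=S+o(1)$ where $\eta_iK'(u)\ne0$. Hence
\[
r^2\int\eta_iSK'(u)\xi\,dz\rightharpoonup2\kappa_ia_i+2\kappa_{i-1}a_{i-1}.
\]
Apply Lemma~\ref{sharp} with $\eta=\zeta(x/r)\sum_i\eta_i$, where $\zeta\in C_c^\infty(\R^n)$, and divide by $r^{n-2}$. The errors vanish by \eqref{errors} and because $rS\to0$ in the two outer strips. Since $\int\eta_iS^2dz\to\sigma_0$, we conclude that
\begin{equation}\label{todastab}
\int\mu\zeta^2\le q\sigma_0\int|D\zeta|^2,\qquad\text{where }\mu=4\sum_i\kappa_ia_i.
\end{equation}

\emph{Step 5. Spherical means.}
Let $G=\sigma_0\sum_i\gamma_iy_i$. Since $2\gamma_i-\gamma_{i-1}-\gamma_{i+1}=4\kappa_i$, equation \eqref{toda} gives $\Delta G=\mu$. By \eqref{radial} and \eqref{todastab}, for large $t$,
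\[
\int G\varrho_t=G(0)+\int\mu\varphi_t\le\frac{n-2}4\,q\sigma_0\log t+C.
\]
On the other hand, \eqref{todastab} gives $\int a_i\varrho_t\le Ct^{-2}$. By Jensen's inequality, $\kappa_i\int y_i\varrho_t\ge2\log t-C$. Then \eqref{weights} yields $\int G\varrho_t\ge2q\sigma_0\log t-C$. These bounds are incompatible for $n\le9$.
\end{proof}

\section{Rigidity under a planar blowdown}\label{rigid}

We now classify the entire limits produced by Lemma~\ref{flat}. We first estimate the discrepancy in integral form and bound the height of the transition set. We then repeat the comparison of Step~5 directly on the solution.

\begin{proposition}\label{liouville}
Let $u:\R^{n+1}\to(-1,1)$ be a stable solution with $\int_{B_R}\en\le CR^n$ and $E(R)\to0$ as $R\to\infty$. Then $u$ is a planar heteroclinic.
\end{proposition}

We fix such a solution for the whole section. By \eqref{decay}, $Z$ is nonempty, and we assume $0\in Z$. Lemma~\ref{modica} gives $\xi\ge0$, so $0\le T\le\en I$. By monotonicity, the energy bound holds at every center, and every blowdown is a cone. Since $E(R)\to0$, each blowdown is a hyperplane. Its multiplicity $Q\ge1$ is determined by the density at infinity.

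\subsection{Integral estimates}
The first assertion below is a version of \cite[Lemma~2.2]{L}. We use it to show that the errors in Lemma~\ref{sharp} are of lower order.

\begin{lemma}\label{integral}
If $\xi(X)\ge\delta>0$, then $\int_{B_1(X)}\A_x^2\ge c(\delta)>0$ in every coordinate system. Moreover,
\[
\int_{B_R}(S\xi+\A^2)=O(R^{n-2}),\qquad \int_{B_R}(S\A^2+\xi\A+\xi^2)=o(R^{n-2}).
\]
\end{lemma}
\begin{proof}
If the first assertion fails, there is a stable entire limit with $\xi(0)>0$ and $\A_x=0$ in $B_1$. On some open set its horizontal gradient vanishes or has a fixed direction. By unique continuation, the limit depends on only two variables, and it is stable in $\R^2$. A logarithmic cutoff in \eqref{sz} gives $\A=0$, so it is one-dimensional. But a one-dimensional solution with $\xi>0$ is zero or periodic, and is unstable in either case.

By \eqref{sz}, $\int_{B_R}\A^2=O(R^{n-2})$. In suitable coordinates depending on $R$, we also have $\int_{B_R}\A_x^2=o(R^{n-2})$. Thus $|\{\xi\ge\delta\}\cap B_R|=o(R^{n-2})$ for each $\delta$. Elsewhere $\xi^2\le\sqrt\delta\,S\xi$, because $\xi\le S^2$. Apply Lemma~\ref{sharp} with $K'>0$ on $[-1,1]$ and a standard cutoff. For small $\delta$ we absorb the term $\xi^2$, and Young's inequality handles the cutoff terms. This gives $\int_{B_R}S\xi=O(R^{n-2})$.

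Letting $\delta\to0$, we get $\int_{B_R}\xi^2=o(R^{n-2})$, and hence $\int_{B_R}\xi\A=o(R^{n-2})$. Since $|\Delta\xi|+|D\xi|\le C\A$, integration by parts gives $\int_{B_R}|D\xi|^2\le C\int_{B_{2R}}\xi\A$. By \eqref{kato}, $S^2\A^2\le C(\A_x^2+|D\xi|^2+\xi\A)$, whose integral is $o(R^{n-2})$. Cauchy--Schwarz gives the bound for $S\A^2$.
\end{proof}

We measure the deviation from a vertical heteroclinic by
\[
J=S^2-u_z^2=S^2(1-\psi_z^2)=2\xi+|D_xu|^2.
\]
Note that $0\le\en-S|u_z|\le J$. Since $\psi_z$ and $\log S$ are Lipschitz, on any vertical segment of length at least one we have
\begin{equation}\label{column}
\int J\,dz\le\delta\quad\Longrightarrow\quad|\psi_z|\ge3/4\ \text{ wherever }S^2\ge C_0\delta.
\end{equation}
Suppose that $\delta$ is small and $S^2<C_0\delta$ at the ends of the segment. Then $\{S^2\ge C_0\delta\}$ consists of intervals on which $u$ passes monotonically from near one well to near the other. We call these intervals \emph{crossings}. On each of them, $\int S|u_z|\,dz=\sigma_0+O(\delta)$.

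Fix a smooth $\chi\ge0$ with compact support in $(-1,1)$, positive on $[-b,b]$, with $\int\chi=1$. The next lemma contains diffuse forms of the Caccioppoli inequality and of the mean-value inequality of Michael--Simon \cite{MS}.

\begin{lemma}\label{height}
Let $X\in Z$ and $r\ge1$. If $|z|\le\Theta$ on $Z\cap B_{4r}(X)$, where $\Theta\ge1$, then $\int_{B_r(X)}J\le Cr^{n-2}\Theta^2$. If $\ell$ is affine and $|D\ell|\le2$, then
\[
|\ell(X)|\le C+Cr^{-n}\int_{B_{3r}(X)}|\ell|\chi(u).
\]
\end{lemma}
\begin{proof}
Test $\Div T=0$ with $z\eta^2e_z$. Cauchy--Schwarz for the form $T$ gives $\int T_{zz}\eta^2\le4\int z^2\en|D\eta|^2$, and $J\le2T_{zz}$. By \eqref{decay} and the covering of $Z$ by unit balls, $\int_{B_{2r}(X)}z^2\en\le Cr^n\Theta^2$. This proves the first bound.

For the second, take $X$ as the origin of the variable $Y$, and let $h=\sqrt{1+\ell^2}$. For a nonincreasing cutoff $\eta(|Y|)$, test $\Div T=0$ with $h\eta Y+(\int_{|Y|}^\infty t\eta(t)\,dt)Dh$. The mixed terms cancel. Since $T:D^2h\ge0$, $\operatorname{tr}T\ge n\en$ and $T\le\en I$, we obtain $\int h\en(n\eta+|Y|\eta')\le0$. Thus $t^{-n}\int_{B_t}h\en$ is nondecreasing. At $t=1$ it is at least $ch(0)$. At $t=r$ it is at most $Cr^{-n}\int_{B_{3r}}h\chi(u)$, by \eqref{decay}.
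\end{proof}

\subsection{The height of the transition set}
Define
\[
\Theta(R)=1+\min_{|\nn|=1}\ \sup_{Z\cap B_R}|\nn\cdot X|.
\]
Planarity of the blowdowns gives $\Theta(R)=o(R)$. We improve this by harmonic approximation. To separate the layers without constructing graphs, we count the transitions below a given point.

\begin{proposition}\label{thin}
For every $\beta>0$ we have $\Theta(R)=O(R^\beta)$. If $Q=1$, then $\Theta$ is bounded.
\end{proposition}
\begin{proof}
We will find $C_*\ge1$ such that, for every $\theta<1/64$ and $R\ge1$,
\begin{equation}\label{three}
\Theta(\theta R)\le C_*\theta^2\Theta(R)+C_*\Theta(\theta^2R)+C_\theta,
\end{equation}
where the middle term is absent if $Q=1$.

Assume this for the moment, and let $4C_*\theta\le1$. Put $t_k=\Theta(\theta^{-k})$ and $v_k=(4C_*)^k+\delta\theta^{-k}$, with $\delta>0$. Then $C_*\theta^2v_{k+1}+C_*v_{k-1}\le v_k/2$ and $t_k/v_k\to0$. Evaluating \eqref{three} where $t_k/v_k$ is largest, we find $t_k\le\max(t_0,2C_\theta)v_k$ for all $k$. Letting $\delta\to0$ gives the first assertion, because $\theta$ is arbitrarily small. For $Q=1$ we use $v_k=1+\delta\theta^{-k}$.

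To prove \eqref{three}, consider radii $R\to\infty$ with $\Theta:=\Theta(R)\to\infty$ and $\Theta(\theta^2R)/\Theta\to\tau$. It suffices to show that $\Theta(\theta R)\le C(\theta^2+\tau+o(1))\Theta$, with $C$ independent of $\theta$ and without $\tau$ if $Q=1$. Rotate so that $|z|\le\Theta$ on $Z\cap B_R$, and work in the cylinder $|x|,|z|<R/8$. There $\chi(u)=0$ for $|z|\ge2\Theta$, and $\int J\le CR^{n-2}\Theta^2=o(R^n)$.

\emph{Step 1. Harmonic averages.}
Let $\vartheta$ be smooth with values in $[0,1]$, equal to zero on $[-\frac12,\frac12]$ and to one outside $(-\frac34,\frac34)$. Set
\[
\lambda=\chi(u)\vartheta(\psi_z)|u_z|,\qquad m=\int_{-R/8}^z\lambda\,dz',\qquad p=-\frac{D_xu}{u_z},\qquad \partial=D_x+p\,\partial_z.
\]
On $\spt\lambda$ we have $|p|\le2$, and $\partial$ is tangent to the level sets of $u$. A direct computation gives
\[
\mathcal R:=D_x\lambda+\partial_z(p\lambda)=\chi(u)|u_z|\,\partial[\vartheta(\psi_z)],\qquad \partial m=\int_{-R/8}^z\mathcal R\,dz'.
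\]
Where $\mathcal R\ne0$, we have $J\ge c$ and $|\partial\psi_z|\le C\A$. Put $\overline{\mathcal R}(x)=\int|\mathcal R|\,dz$. By Lemma~\ref{integral},
\begin{equation}\label{fold}
\int\overline{\mathcal R}\,dx\le C\Bigl(\int S\A^2\Bigr)^{1/2}\Bigl(\int J\Bigr)^{1/2}=o(R^{n-2}\Theta).
\end{equation}

For $\Psi\in C_c^\infty(\R)$, let $F(x)=\int z\Psi(m)\lambda\,dz$. Since $m_z=\lambda$, we have $\int|\Psi'(m)|\lambda\,dz\le C$ on every vertical line. Integration by parts therefore yields
\[
DF=\int\Psi(m)\lambda p\,dz+\int z\bigl(\Psi(m)\mathcal R+\Psi'(m)\lambda\,\partial m\bigr)dz=\int\Psi(m)\lambda p\,dz+O(\Theta\overline{\mathcal R}).
\]
In particular, $\int|DF|\le CR^{n-1}\Theta$ by Cauchy--Schwarz. Next use \eqref{flux} with $k=\Psi(m)\chi(u)\vartheta(\psi_z)/S$. Here
\[
-k\,u_zD_xu=\Psi(m)\lambda p+O(J),\qquad T(e_z,Dk)=\xi k_z+u_z^2\,p\cdot\partial k.
\]
The last expression is $O(S\xi+|\mathcal R|+|\Psi'(m)|\lambda\overline{\mathcal R})$. Its $L^1$ norm is $o(R^{n-2}\Theta)$, by Lemma~\ref{integral}, \eqref{fold} and $\Theta\to\infty$. Since $\Theta=o(R)$, the functions $F(R\,\cdot)/\Theta$ are bounded in $W^{1,1}(B^n_{1/8})$ and their Laplacians tend to zero in distributions. They converge in $L^1$ to a harmonic function.

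\emph{Step 2. Ordering.}
Let $N(x)=\int\lambda\,dz$. Then $|DN|\le\overline{\mathcal R}$, so $N(R\,\cdot)$ converges in $L^1$ to a constant $q$. Outside a set of $x$ of measure $o(R^n)$ we have $\int J\,dz=o(1)$. By \eqref{column}, each crossing on such a line increases $m$ by exactly one, within a bounded distance of its zero. It also carries energy $\sigma_0-o(1)$. Hence $q$ is an integer and $q\le Q$. Outside a set of measure $o(R^n)$, each line has exactly $q$ crossings. The excluded lines contribute $o(R^n)$ to $\int\chi(u)$, because $\chi(u)\le C(\lambda+J)$ and $N(R\,\cdot)$ converges in $L^1$. As $\int\chi(u)\ge cR^n$, we have $q\ge1$.

For $1\le i\le q$, choose $\Psi_i\ge0$ supported in $(i-1,i)$ with integral one. On the remaining lines, the corresponding $F_i$ differs from the $i$th zero by $O(1)$. The harmonic limits therefore satisfy $-1\le h_1\le\dots\le h_q\le1$. The optimal normal at radius $\theta^2R$ tends to $\pm e_z$, so $h_q-h_1\le2\tau$ near the origin. Let $\ell$ be the affine part of $h_1$ at the origin. Harnack's inequality for $h_q-h_1$ and interior estimates give
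\[
|h_i-\ell|\le C(\theta^2+\tau)\quad\text{in }B^n_{4\theta},
\]
without $\tau$ if $q=1$. Consequently
\[
\int_{B_{4\theta R}}|z-\Theta\ell(x/R)|\,\chi(u)\le C(\theta R)^n(\theta^2+\tau+o(1))\Theta.
\]
By Lemma~\ref{height}, $|z-\Theta\ell(x/R)|\le C(\theta^2+\tau+o(1))\Theta$ on $Z\cap B_{\theta R}$. Since $0\in Z$, we may drop the constant term of $\ell$. This proves \eqref{three}.
\end{proof}

\subsection{Exclusion of several layers}
We can now apply the spherical means. We write $R^{o(1)}$ for a quantity that is $O(R^\beta)$ for every $\beta>0$.

\begin{proof}[Proof of Proposition~\ref{liouville}]
Since $Z/R$ approaches a full hyperplane, the optimal normals at radii $R$ and $2R$ differ, up to sign, by $O(\Theta(2R)/R)$. By Proposition~\ref{thin} they converge, and we take their limit to be $e_z$. Then $|z|\le R^{o(1)}$ on $Z\cap\{|x|\le R\}$, and $z$ is bounded on $Z$ if $Q=1$. By \eqref{decay}, we may integrate over entire vertical lines, and $\int(1+|z|)\en\,dz\le R^{o(1)}$ for $|x|\le R$. Lemma~\ref{height} and \eqref{sz} give
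\begin{equation}\label{growth}
\int_{|x|<R}J\le R^{n-2+o(1)},\qquad \int_{|x|<R}\A_x^2\le R^{n-4+o(1)}.
\end{equation}
The integrals of $\en$ and $S^2$ over $\{|x|<R\}$ are $(Q\sigma_0+o(1))|B_R^n|$.

\emph{Step 1. The exceptional lines.}
We claim that, for some $\delta>0$, each sufficiently distant $X\in Z$ with $u_z(X)=0$ lies within $2|X|^{1/n}$ of $\{\xi\ge\delta\}$. Otherwise there are such points $X_j\to\infty$ with $\xi\le1/j$ on these balls. The sequence $u(X_j+\cdot)$ is flat there, by Lemma~\ref{height}. Its limit has $\xi=0$ and is a planar heteroclinic. By Proposition~\ref{small} and Lemma~\ref{curv}, the zero plane of the limit is horizontal. This contradicts $u_z(X_j)=0$.

Let $\mathcal E$ be the union of $\overline{B_1^n}$ and the horizontal projection of $Z\cap\{u_z=0\}$, and put $\eta(x)=\min\{1,\operatorname{dist}(x,\mathcal E)\}$. By Lemma~\ref{integral} and \eqref{growth}, $\{\xi\ge\delta\}\cap B_R$ is covered by $R^{n-4+o(1)}$ unit balls. The claim therefore gives
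\begin{equation}\label{holes}
|\{\eta<1\}\cap B_R^n|\le R^{n-3+o(1)}.
\end{equation}
For $x\notin\mathcal E$, the number $N(x)$ of zeros on the vertical line is locally constant. It is at most $R^{o(1)}$ in $B_R^n$. Hence $\int_{B_R^n}|D(\eta N)|\le R^{n-3+o(1)}$. By Poincar\'e's inequality, $N$ equals a single integer in $B_R^n$ outside a set of measure $R^{n-2+o(1)}$.

Fix $\beta\in(0,1)$. Call $x\in B_R^n$ \emph{regular} if $N(x)$ equals this integer, $\eta(x)=1$, and $\int J\,dz\le R^{\beta-2}$. The other points have measure at most $R^{n-\beta+o(1)}$. On a regular line, \eqref{column} applies with $\delta=R^{\beta-2}$. The complement of the crossings contributes at most $R^{\beta-2+o(1)}$ to $\int(1+|z|)\en\,dz$. Thus $\int\en\,dz=N\sigma_0+o(1)$. It follows that $N=Q$ on regular lines when $R$ is large.

\emph{Step 2. The lower bound.}
Suppose that $Q\ge2$, and take the weights in \eqref{weights} with $q=Q$. Define
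\[
k(x,z)=\eta(x)\Bigl(\int_{-\infty}^zK'(u)|u_z|\,dz'-k_*\Bigr),\qquad G(x)=\int z\,k\,\en\,dz.
\]
Both are at most $R^{o(1)}$ in absolute value for $|x|\le R$. All lines start at the same well, and $K(\pm1)=\pm2\kappa_\pm$. We can therefore fix $k_*$ so that $k=k_i+\operatorname{sgn}(u_z)K(u)$ on the $i$th crossing of every regular line.

Let $f_i$ be the zero in this crossing. There $|z-f_i|\le2|\psi|$, and $\int KS\,dt=0$. Replacing $\en$ by $S|u_z|$, we obtain $G=\sigma_0\sum k_if_i+O(1)$. Between consecutive zeros, $S^2$ falls to $C_0R^{\beta-2}$. Since $|\psi_z|\le1$, this forces $\kappa_i(f_{i+1}-f_i)\ge(2-\beta)\log R-C$. The other lines contribute $o(1)$ to $\int G\varrho_R$, so \eqref{weights} gives
\begin{equation}\label{lower}
\int G\varrho_R\ge(2-\beta)Q\sigma_0\log R-C.
\end{equation}

\emph{Step 3. The upper bound.}
Let $\varphi=\varphi_R(x)$, and test $\Div T=0$ with $k(\varphi e_z-zD\varphi)$. By symmetry of $T$, the mixed terms cancel and we obtain
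\[
\int G\Delta\varphi\,dx=\int zk\,D^2\varphi(D_xu,D_xu)+\int T(Dk,\varphi e_z-zD\varphi).
\]
Over the complement of $\mathcal E$, $u_z$ does not vanish on $Z$. Hence
\[
Dk=\eta K'(u)\operatorname{sgn}(u_z)Du+(k/\eta)D\eta.
\]
As $T\,Du=\xi\,Du$, the first summand contributes $\eta K'(u)\xi\,(|u_z|\varphi-z\operatorname{sgn}(u_z)D_xu\cdot D\varphi)$. On $\{t<|x|<2t\}$, all terms on the right except $\eta K'(u)\xi|u_z|\varphi$ have integral at most $t^{-1+o(1)}$, by \eqref{growth} and \eqref{holes}. Their dyadic sum is bounded. Using $|u_z|\le S$, \eqref{radial}, and $k=0$ for $|x|\le1$, we find
\[
\int G\varrho_R\le\int SK'(u)\xi\,\zeta_R^2+C.
\]
Now apply Lemma~\ref{sharp} with the test function $\zeta_R(x)$. By Lemma~\ref{integral}, the errors on $\{t<|x|<2t\}$ tend to zero as $t\to\infty$. Therefore
\[
\int G\varrho_R\le\int S^2|D\zeta_R|^2+o(\log R)=\Bigl(\frac{n-2}4+o(1)\Bigr)Q\sigma_0\log R.
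\]
Since $n\le9$, this contradicts \eqref{lower} for $\beta<1/4$.

\emph{Step 4. One layer.}
We have shown that $Q=1$. Thus $Z$ lies in a horizontal slab, and some vertical line has exactly one crossing. By \eqref{decay}, $u$ tends to opposite wells as $z\to\pm\infty$, uniformly in $x$. A solution with $|u|\le1$ and such uniform limits depends only on $z$ and is monotone, whenever $W'$ is Lipschitz and nondecreasing near $\pm1$. This is the sliding theorem of Berestycki--Hamel--Monneau \cite[Theorem~1]{BHM}. Hence $u=g(\pm z-t_0)$.
\end{proof}

\section{Sheeting and one-dimensional symmetry}\label{final}

It remains to combine the two preceding sections. Proposition~\ref{liouville} verifies the hypothesis of Proposition~\ref{small}, which then gives the graphs and their estimates together.

\begin{proof}[Proof of Theorem~\ref{sheet}]
Adding independent horizontal variables preserves the hypotheses, and the conclusion can be restricted back. We may thus assume $4\le n\le9$. Put $v_j(X)=u_j(\varepsilon_jX)$. All statements below are uniform when $\varepsilon_jX$ lies in a compact subset of $B_1^{n+1}$.

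We first bound the full energy. For $X\in Z_j$ and large $j$, we have $\int_{B_1(X)}|Dv_j|^2\ge c$. Otherwise unique continuation would give a constant stable entire limit with values in $[-b,b]$. That constant would be zero, which is unstable. Thus $Z_j$ is locally covered by $O(\varepsilon_j^{-n})$ unit balls, and \eqref{decay} bounds the energy. By Theorem~\ref{varifold}(a), the limiting varifold is the horizontal hyperplane with multiplicity $Q$. Hence $v_j$ is flat in interior balls of radius comparable to $1/\varepsilon_j$.

By Lemma~\ref{flat} and Proposition~\ref{liouville}, every entire limit of translates of $v_j$ is a well or a planar heteroclinic. Therefore $\xi\to0$ uniformly, and Proposition~\ref{small} and Lemma~\ref{curv} apply. In the original variables, $\{u_j=0\}$ is a smooth hypersurface with slopes tending to zero and bounded curvature. For every $\alpha\in(1,2)$, its mean curvature satisfies
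\begin{equation}\label{mean}
|H|+\varepsilon_j|DH|\le C\varepsilon_j^{\alpha-1}.
\end{equation}

We work in a product slightly larger than the given one. The zero set converges to $\{z=0\}$, so its vertical projection is a proper local diffeomorphism. It consists of $q_j$ ordered graphs over the base, whose heights tend to zero.

Near each zero, $v_j$ converges to $g(\pm z)$. In particular, the distances between its zero graphs tend to infinity. Since $\xi\to0$, every point of $Z_j$ lies within a bounded distance of these graphs. By \eqref{decay}, the integral of $\varepsilon_j|Du_j|^2$ along each vertical segment of the given product is $q_j(\sigma_0+o(1))+o(1)$. Hence $q_j=Q$ for large $j$.

Finally, given $\theta\in(0,1)$, choose $\alpha\in(1+\theta,2)$. Interpolation in \eqref{mean} gives $\|H\|_{C^\theta}\le C\varepsilon_j^{\alpha-1-\theta}$. Interior Schauder estimates for the mean curvature equation now yield $\|f_{i,j}\|_{C^{2,\theta}(B_r^n)}\to0$.
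\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
After adding independent variables, we may assume $5\le N\le7$. Every blowdown is a cone by monotonicity, and its support is smooth by Theorem~\ref{varifold}(b). It is therefore a hyperplane. Thus $E(R)\to0$, and Proposition~\ref{liouville} applies.
\end{proof}

\end{document}
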